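\documentclass{llncs}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\newcommand{\BD}{\mathcal{B}_D}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Close}{\mathsf{Close}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Computing AT-free BFS Orders in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Corneil and Stacho characterised the asteroidal triple free graphs by the existence of a vertex ordering called an AT-free order. Beisegel showed that such an order can be generated by a breadth first search in polynomial time, and conjectured that linear time suffices. We prove this conjecture. Given a connected AT-free graph and any start vertex, we compute an AT-free BFS order deterministically in $\Oh(n+m)$ time. If the start vertex is admissible, the result is also a monotone dominating pair order. The algorithm combines a new rule for partition refinement with a data structure that lists the edges cut by each refinement step. We also answer a question of Corneil and Stacho by showing that every connected AT-free graph has a DFS order whose reversal is AT-free.
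\end{abstract}

\section{Introduction}

Three vertices form an \emph{asteroidal triple} if any two of them are joined by a path that misses the closed neighbourhood of the third. Lekkerkerker and Boland~\cite{LB62} proved that the interval graphs are the chordal graphs without such a triple. Dropping chordality gives the \emph{AT-free graphs}, which include all cocomparability graphs. Much of the path-like shape of interval graphs survives in this class. For instance, Corneil, Olariu and Stewart showed that every connected AT-free graph has a dominating pair~\cite{COS97} and that one can be found in linear time~\cite{COS99}.

Corneil and Stacho~\cite{CS15} characterised AT-free graphs by a vertex ordering, the \emph{AT-free order}, which they computed in $\Oh(nm)$ time. They asked whether it can be obtained from a breadth first search (BFS) or a depth first search (DFS). Beisegel~\cite{B18} settled the first question: a connected AT-free graph has an AT-free BFS order beginning in any prescribed vertex. He also showed that every admissible vertex is the start of an AT-free order which is a monotone dominating pair order. His algorithm first determines, for all pairs of vertices, which vertices lie between them, and it does not improve on the $\Oh(nm)$ bound. He obtained linear time for AT-free graphs without claws, and more generally without so-called bad claws, and proposed the following.

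\begin{conjecture}\cite{B18}\label{conj}
An AT-free (BFS) order of an AT-free graph can be computed in linear time.
\end{conjecture}

There are two obstacles. The usual linear time tool for these graphs is lexicographic BFS (LBFS), but some AT-free graphs have no LBFS order that is AT-free~\cite{CS15}. Moreover, AT-free orders are defined through the components of the $n$ graphs $G-N[v]$, and these are expensive to compute. Nogler, Totschnig and Vassilevska Williams~\cite{NTV26} recently showed how to find them, and how to recognise AT-free graphs, in $\tilde{\Oh}(n^{\omega})$ time, where $\omega$ is the matrix multiplication exponent. Both tasks are at least as hard as triangle detection~\cite{KS06}. To our knowledge, no near-linear algorithm for AT-free orders was known, even without the BFS requirement.

We prove Conjecture~\ref{conj} for all AT-free graphs and all start vertices (Theorem~\ref{thm:bfs}). For an admissible start vertex the same order is a monotone dominating pair order, so both general constructions of~\cite{B18} are achieved in optimal time. In Theorem~\ref{thm:dfs} we answer the question on DFS, which was left open in~\cite{B18}.

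Our general plan comes from algorithms for transitive orientation~\cite{HMPV00,MS99,MS00}: reduce to prime graphs, separate an end vertex from the rest, and refine an ordered partition by neighbourhoods. Working with the edges cut by each refinement step is an idea of McConnell and Spinrad~\cite{MS00}, who list them in $\Oh(n+m\log n)$ total time in any graph. Two ingredients are new. In Section~\ref{sec:split} we remove the logarithmic factor for AT-free graphs. In Section~\ref{sec:order} we give a constant time test that decides which cut edges may be used next, and prove that no edge fails this test twice.

\section{Preliminaries}

Graphs $G=(V,E)$ are finite and simple, have $n$ vertices and $m$ edges, and are given by adjacency lists. Running times refer to the usual RAM model. We write $N(v)$ and $N[v]$ for the open and closed neighbourhood of $v$. By $C_v(t)$ we denote the vertex set of the component of $G-N[v]$ that contains $t$, with $C_v(t)=\emptyset$ if $t\in N[v]$. Thus $u\in C_v(t)$ if and only if $t\in C_v(u)$.

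We use the terminology of~\cite{B18}. The \emph{domination betweenness} of $G$ is given by
\[
(x,y,z)\in\BD(G)\quad\Longleftrightarrow\quad y\in C_z(x)\ \text{ and }\ y\in C_x(z).
\]
The vertices of such a triple are distinct and pairwise non-adjacent. A vertex is \emph{admissible} if it is not the middle vertex of any triple in $\BD(G)$. A linear ordering $\tau$ of $V$ is an \emph{AT-free order} if $y\prec_\tau x$ or $y\prec_\tau z$ holds for all $(x,y,z)\in\BD(G)$.

Two vertices are a \emph{dominating pair} if every path between them meets $N[v]$ for every $v\in V$. An ordering $(v_1,\ldots,v_n)$ is a \emph{monotone dominating pair order} if $v_1,v_i$ is a dominating pair of $G[\{v_1,\ldots,v_i\}]$ for each $i$.

\begin{lemma}\label{lem:basic}
Let $G$ be AT-free and $(x,y,z)\in\BD(G)$.
\begin{enumerate}
\item We have $z\notin C_y(x)$.
\item If $x\in C_y(t)$ for a vertex $t$, then $z\notin C_y(t)$ and $y\in C_z(t)$.
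\end{enumerate}
\end{lemma}
\begin{proof}
If (i) fails, then $x,y,z$ is an asteroidal triple. In (ii) we have $C_y(t)=C_y(x)$, so $z$ lies in a different component of $G-N[y]$. Hence $C_y(t)$ is a connected set that misses $N[z]$, and $C_z(t)=C_z(x)\ni y$.
\qed
\end{proof}

\begin{theorem}\cite{COS97,COS99}\label{thm:cos}
Every connected AT-free graph has an admissible vertex and a dominating pair, and both can be found in linear time.
\end{theorem}

A \emph{splitter} of a set $X\subseteq V$ is a vertex outside $X$ that has both a neighbour and a non-neighbour in $X$. A non-empty set without splitters is a \emph{module}. A graph with at least four vertices is \emph{prime} if its only modules are $V$ and the singletons. Prime graphs are connected.

\begin{theorem}\cite{MS99}\label{thm:md}
The modular decomposition of a graph can be computed in linear time, together with its quotients. It is a tree of modules with root $V$ and the singletons as leaves, in which the children of an inner node partition that node. The \emph{quotient} of an inner node, induced by one representative of each child, is complete, edgeless or prime. The quotients have total size $\Oh(n+m)$.
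\end{theorem}

\begin{lemma}\label{lem:prime}
If AT-free orders of prime AT-free graphs can be computed in linear time, then the same is true for all AT-free graphs.
\end{lemma}
\begin{proof}
Quotients are induced subgraphs and therefore AT-free. Order the children of each node by an AT-free order of its quotient if this is prime, and arbitrarily otherwise. We show that the resulting order of the leaves is AT-free.

Let $(x,y,z)\in\BD(G)$. Choose an $x$-$y$-path $P$ in $G-N[z]$ and a $y$-$z$-path $P'$ in $G-N[x]$. A module that contains $z$ and meets $P$ contains all of $P$, since every outside neighbour of the module is adjacent to $z$. The same holds for $x$ and $P'$. In particular, a module containing two of $x,y,z$ contains all three.

Let $Y$ be the lowest node containing $x,y,z$. These vertices lie in three different children of $Y$, both paths lie in $Y$, the path $P$ misses the child containing $z$, and $P'$ misses the child containing $x$. Replacing each vertex by the representative of its child shows that the representatives of $x,y,z$ form a triple of the domination betweenness of the quotient. This quotient is neither complete nor edgeless, so it is prime. Thus the child containing $y$ is not placed last among the three.
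\qed
\end{proof}

\section{Splitting AT-free Graphs}\label{sec:split}

Throughout this section, $G$ is connected and AT-free with $n\geq2$. Our aim is to split classes of a vertex partition and list the edges between the two parts, without looking at the edges inside the parts.

We begin by grouping vertices along dominating shortest paths. Such paths were used in a similar way to approximate the bandwidth of AT-free graphs~\cite{KKM99}. Here the grouping is repeated for each order of magnitude of the degrees. Put $V_0=\emptyset$ and $V_i=\{v:\deg(v)\leq5^i\}$ for $i\geq1$, where degrees always refer to $G$. The \emph{level} $\ell(v)$ is the least $i$ with $v\in V_i$. Note that $5^{\ell(v)}\leq5\deg(v)$.

\begin{lemma}\label{lem:clusters}
There are partitions $\cK_i$ of $V_i$, for $0\leq i\leq\max_v\ell(v)$, into sets called \emph{clusters}, such that
\begin{enumerate}
\item each cluster of $\cK_{i-1}$ is contained in a cluster of $\cK_i$,
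\item each cluster of $\cK_i$ has edges to at most two other clusters of $\cK_i$,
\item each cluster of $\cK_i$ has at most $2\cdot5^{i+1}$ vertices.
\end{enumerate}
In $\Oh(m)$ time one can compute an ordering of $V$ in which all clusters are intervals and, for every vertex $w$, the ends of the at most three clusters of $\cK_{\ell(w)}$ that meet $N[w]$.
\end{lemma}
\begin{proof}
All clusters will induce connected subgraphs. Start with $\cK_0=\emptyset$. In round $i$, let $H_i$ arise from $G[V_i]$ by contracting the clusters of $\cK_{i-1}$. Its \emph{nodes} are these clusters and the singletons $\{v\}$ with $\ell(v)=i$. The graph $H_i$ is AT-free: as nodes are connected sets, choosing one vertex from each node of an asteroidal triple would give an asteroidal triple of $G$.

Isolated nodes of $H_i$ become clusters of $\cK_i$. In every other component, take a shortest path $(p_0,\ldots,p_k)$ between the nodes of a dominating pair. Assign each $p_a$ to itself and every other node to a neighbour on the path. For $0\leq j\leq\lfloor k/3\rfloor$, merge all nodes assigned to some $p_a$ with $\lfloor a/3\rfloor=j$ into one cluster. This gives (i). If adjacent nodes are assigned to $p_a$ and $p_b$, then $|a-b|\leq3$. So only consecutive clusters of a component are adjacent, which gives (ii).

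Let the \emph{weight} of a path be the sum of the degrees of its vertices. We claim that any two vertices of a cluster of $\cK_i$ are joined within it by a path of weight at most $5^{i+1}$. By induction and the definition of $V_i$, each node of $H_i$ has this property with the bound $5^i$. Two nodes of the same new cluster are joined within it by a path of at most five nodes, and the claim follows. Now apply the claim to a dominating pair of the subgraph induced by a cluster. The cluster is covered by the closed neighbourhoods of the vertices of a path of weight at most $5^{i+1}$. As $|N[v]|\leq2\deg(v)$, we obtain (iii).

For the running time, let $E_i$ be the set of edges of $G[V_i]$ with an end of level $i$, and let $R_i$ be the list of adjacent pairs of clusters in $\cK_i$. Each edge of $H_i$ comes from $E_i$ or $R_{i-1}$. A path with $k$ edges yields $\lfloor k/3\rfloor$ pairs, so $|R_i|\leq(|E_i|+|R_{i-1}|)/3$. The sets $E_i$ partition $E$, and hence $\sum_i|R_i|\leq m/2$.

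Store each node as a circular doubly linked list of vertices with a header, and let the entries of $R_{i-1}$ point to headers. For each end of an edge in $E_i$ that has not yet been labelled in round $i$, run through its list and label all its vertices with the header. Every list traversed in this way lies in a cluster of $\cK_i$ that meets $N[w]$ for some $w$ of level $i$. By (ii) and (iii), the labelling costs $\Oh(\deg(w))$ for each such $w$, and $\Oh(m)$ over all rounds.

Given the labels, we build $H_i$ without its isolated nodes, apply Theorem~\ref{thm:cos}, and merge nodes by concatenating their lists, in $\Oh(|E_i|+|R_{i-1}|)$ time. For each $w$ of level $i$, a scan of $N[w]$ then finds the required clusters, and we record their first and last vertices. After the last round we concatenate all remaining lists. Lists are never reordered, so every cluster is an interval of the result.
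\qed
\end{proof}

Two nodes of a rooted forest are \emph{comparable} if one is a proper ancestor of the other.

\begin{lemma}\label{lem:forest}
In $\Oh(m)$ time one can construct a rooted forest $F$, whose nodes are called \emph{tokens}, with the following properties. Each token belongs to one vertex of $G$, and each vertex has between one and three tokens. For every edge $vw$, some token of $v$ is comparable to some token of $w$. There are $\Oh(m)$ comparable pairs.
\end{lemma}
\begin{proof}
The tokens of $w$ are the pairs $(w,X)$ such that $X\in\cK_{\ell(w)}$ meets $N[w]$. By Lemma~\ref{lem:clusters}, the clusters are intervals, any two of which are nested or disjoint. Bucket sort the tokens by increasing left end and, subject to this, by decreasing right end. Let the ancestors of a token be the earlier tokens whose cluster contains its own. This defines a forest, which is built in one scan with a stack. Two tokens are comparable exactly when their clusters intersect.

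If $vw\in E$ and $\ell(v)\leq\ell(w)$, then both $v$ and $w$ have a token whose cluster contains $v$, and these tokens are comparable.

Now fix a token $(w,X)$ and put $i=\ell(w)$. If $(v,Y)$ is comparable to it and $\ell(v)\leq i$, then $Y\subseteq X$. Thus $v\in V_i$ and $N[v]$ meets $X$. So $v$ lies in $X$ or in one of at most two adjacent clusters of $\cK_i$, which leaves $\Oh(5^i)=\Oh(\deg(w))$ choices for $(v,Y)$. Summing over all tokens gives $\Oh(m)$ pairs.
\qed
\end{proof}

\begin{theorem}\label{thm:split}
After $\Oh(m)$ preprocessing, adjacency in $G$ can be tested in constant time. Furthermore, starting from $\{V\}$, one can maintain a partition of $V$ under the following operation: given a list of a non-empty proper subset $X_1$ of a class $X$, replace $X$ by $X_1$ and $X\setminus X_1$ and report all edges between these sets. Any sequence of operations takes $\Oh(m+\sum|X_1|)$ time.
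\end{theorem}
\begin{proof}
Number the tokens of $F$ in preorder and give each token an array with one cell for each proper descendant. Then comparability can be tested, and the cell of a comparable pair can be accessed, in constant time. Write each edge into the cell of exactly one comparable pair of tokens of its ends. An adjacency test inspects at most nine cells.

For each class $X$ we maintain the forest $F_X$ obtained by restricting the ancestor relation of $F$ to the tokens of the vertices in $X$. It is stored by parent pointers and doubly linked lists of children. Given $X_1$, mark its tokens \emph{red} and regard the other tokens of $F_X$ as \emph{blue}. Let $q$ be the number of comparable pairs with one token of each colour.

Let $T$ consist of the red tokens together with their ancestors and descendants in $F_X$. Then $|T|\leq3|X_1|+q$. We find $T$ in $\Oh(|T|)$ time by one upward and one downward search from the set of red tokens. The set $T$ is closed under taking parents. Build child lists for the subforest on $T$ from the parent pointers, and traverse it depth first, keeping the red and the blue ancestors of the current token on two stacks. At each token, inspect its pairs with all tokens on the stack of the other colour and report the edges found in their cells. Its new parent is the top of the stack of its own colour, if there is one. A token outside $T$ is blue and has only blue ancestors, so it keeps its parent.

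This reports each edge between the two parts once and produces the two new forests in $\Oh(|X_1|+q)$ time. A comparable pair is separated at most once, so the values $q$ sum to $\Oh(m)$.
\qed
\end{proof}

\section{AT-free Orders in Linear Time}\label{sec:order}

We now maintain an ordered partition of $V$, initially $(V)$. We say that $u$ \emph{precedes} $v$ if the class of $u$ comes strictly before the class of $v$. An \emph{arc} is an ordered pair $(u,v)$ with $uv\in E$; its \emph{tail} is $u$ and its \emph{head} is $v$. A \emph{bundle} $(u,L)$ is the set of arcs from $u$ to the vertices of a set $L\subseteq N(u)$. Bundles are kept in a work list $\cW$ and in a first-in first-out queue $\cQ$, both initially empty. There are two basic operations.

\begin{description}
\item[$\Split(X,X_1)$.] Replace the class $X$ by $X_1$ followed by $X_2=X\setminus X_1$. For each $u\in X_1$ with a neighbour in $X_2$, add $(u,N(u)\cap X_2)$ to $\cW$. For each $u\in X_2$ with a neighbour in $X_1$, append $(u,N(u)\cap X_1)$ to $\cQ$.
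\item[$\Close$.] As long as $\cW$ contains a bundle $(u,L)$, call $\Split(X,X\cap L)$ for every class $X$ with $\emptyset\neq X\cap L\neq X$, and then delete the bundle.
\end{description}

Thus arcs that point forwards are used at once, while arcs that point backwards wait in $\cQ$. Algorithm~\ref{alg:main} takes the oldest waiting bundle and performs a \emph{sweep} (Algorithm~\ref{alg:sweep}) on each class that it divides. During a sweep, some other waiting arcs are used ahead of their turn.

\begin{algorithm}[ht]
\KwIn{A prime AT-free graph $G=(V,E)$}
\KwOut{An AT-free order of $G$}
find an admissible vertex $r$\;
$\Split(V,V\setminus\{r\})$ and $\Close$\;
\While{$\cQ$ is not empty}{
  let $(t,L)$ be the first bundle of $\cQ$\;
  \For{each class $M$ with $\emptyset\neq M\cap L\neq M$}{$\Sweep(t,M)$\;}
  delete $(t,L)$ from $\cQ$\;
}
output the vertices in the order of their classes\;
\caption{AT-free order of a prime graph}\label{alg:main}
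\end{algorithm}

\begin{algorithm}[ht]
$A\leftarrow N(t)\cap M$, listed in a fixed order\;
$\Split(M,A)$\;\label{ln:A}
$B\leftarrow\{v\in M\setminus A: A\subseteq N(v)\}$ and $U\leftarrow M\setminus(A\cup B)$\;
\For{each $v\in U$}{$a(v)\leftarrow$ the first vertex of $A$ that is not adjacent to $v$\;}
\If{$B\neq\emptyset$ and $U\neq\emptyset$}{$\Split(B\cup U,B)$\;\label{ln:B}}
$\Close$\;\label{ln:close}
\For{each arc $(u,v)$ in $\cQ$ with $v\in U$ and $u\notin M$}{
  \If{$u$ is adjacent to $t$ or to $a(v)$}{move $(u,v)$ from $\cQ$ to $\cW$\;\label{ln:move}}
}
$\Close$\;
\caption{$\Sweep(t,M)$}\label{alg:sweep}
\end{algorithm}

Arcs with the same tail that are moved in line~\ref{ln:move} form one bundle of $\cW$. We say that a moved arc \emph{passes} the test and that the other arcs considered in this loop \emph{fail} it. Each arc is created at most once, and an arc that has left $\cQ$ never returns. In the next three lemmas, $G$ is prime and AT-free.

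\begin{lemma}\label{lem:inv}
Algorithm~\ref{alg:main} maintains the following properties.
\begin{enumerate}
\item If $(u,L)$ is in $\cW$ or $\cQ$ and a class $X$ meets $L$, then $u\notin X$ and $X\cap L=X\cap N(u)$.
\item If $u$ is a splitter of a class $X$, then the arcs from $u$ to $X$ are in $\cW$ or $\cQ$. In particular, if $\cW$ is empty, the vertices of $X$ precede $u$.
\item If $(u,v)$ is in $\cQ$ and $u\neq r$, then some vertex $c\notin N[u]$ is adjacent to all vertices in the class of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operation $\Split$ preserves (i) and the first part of (ii) by definition. The second part of (ii) follows because arcs in $\cQ$ point backwards. A bundle $(u,L)$ is deleted only when every class meeting $L$ is contained in $L$, so deletions preserve (ii).

Consider the moves in line~\ref{ln:move}. After line~\ref{ln:close}, no vertex of $A$ is a splitter of a class in $U$, by (ii). Hence $a(v)$ is constant on each such class. The arcs from one vertex to one class therefore pass or fail together, and (i) is preserved.

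For (iii), consider a call $\Split(X,X_1)$ other than the first, and let $u\in X\setminus X_1$. There is a vertex $c\notin N[u]$ adjacent to all of $X_1$: take $t$ in line~\ref{ln:A}, take $a(u)$ in line~\ref{ln:B}, and take the tail of the current bundle in $\Close$. The same vertex serves for all later subsets of $X_1$.
\qed
\end{proof}

The call $\Sweep(t,M)$ changes no class other than $M$. No arc with head in $A$ enters $\cW$ during the sweep, and those with head in $B$ have their tail in $A$ and do not divide $B$. So $M$ is replaced by $A$, then $B$ if it is non-empty, and then some classes that partition $U$. The next lemma describes these classes. Its first part plays the role that the Prior Path Lemma~\cite{COS09} has for LBFS.

\begin{lemma}\label{lem:sweep}
At the end of $\Sweep(t,M)$ the following hold, where $S$ is any class contained in $U$.
\begin{enumerate}
\item If $x\in M$ precedes $z\in U$ and $xz\notin E$, then $x\in C_z(t)$.
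\item If $u$ is a splitter of $S$, then $S\setminus N(u)\subseteq C_u(t)$.
\item If $y,z\in S$, then $y\notin C_z(t)$.
\item If $u$ and $u'$ are distinct non-adjacent splitters of $S$, then one of $N(u)\cap S$ and $N(u')\cap S$ contains the other.
\item If $(x,y,z)\in\BD(G)$ and $x,y,z\in M$, then the three vertices lie in one class, or $y$ precedes at least one of $x$ and $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The statement holds just before line~\ref{ln:close}: use the path $(t,x)$ if $x\in A$ and the path $(t,a(z),x)$ if $x\in B$. Every later split replaces a class $X\subseteq U$ by $X\cap N(u)$ and $X\setminus N(u)$, where $u$ is the tail of a bundle in $\cW$. Let $z\in X\setminus N(u)$. If $u\in M$, then $u$ precedes $z$, and $u\in C_z(t)$ by induction. If $u\notin M$, then its arcs to $X$ passed the test. Since $a(\cdot)$ is constant on $X$, the vertex $u$ is adjacent to $t$ or to $a(z)$, and again $u\in C_z(t)$. Hence all non-neighbours of $z$ in $X\cap N(u)$ belong to $C_z(t)$, and the statement is preserved.

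(ii) Let $z\in S\setminus N(u)$. If $u\in M$, then $z$ precedes $u$ by Lemma~\ref{lem:inv}(ii). So $u\in U$, and (i) applies. Now let $u\notin M$. By Lemma~\ref{lem:inv}(ii) there is an arc $(u,v)$ in $\cQ$ with $v\in S$. It was in $\cQ$ when the sweep began, and it failed the test. Thus $u$ is adjacent to neither $t$ nor $a(v)$. We have $u\neq t$ because $v\notin N(t)$. Also $u\neq r$, because $\cQ$ contains arcs with tail $r$ only in the first sweep, in which $t=r$. By Lemma~\ref{lem:inv}(iii), applied at the start of the sweep, some $c\notin N[u]$ is adjacent to all of $M$. The walk $(t,a(v),c,z)$ shows that $z\in C_u(t)$.

For the next two parts we need the following fact.
\begin{quote}
$(*)$ If each of $p$ and $q$ lies in $U$ or has a neighbour in $U$, then $(p,t,q)\notin\BD(G)$.
\end{quote}
For $t=r$ this holds as $r$ is admissible. Otherwise Lemma~\ref{lem:inv}(iii), applied at the start of the sweep, gives a vertex $c\notin N[t]$ adjacent to all of $M$. Then $U\cup\{c\}$ is connected in $G-N[t]$. So $(p,t,q)\in\BD(G)$ would imply $q\in C_t(p)$, contrary to Lemma~\ref{lem:basic}(i).

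(iii) Suppose there is a $t$-$y$-path in $G-N[z]$, and let $u$ be its last vertex outside $S$. Then $u$ is a splitter of $S$ and $u\in C_z(t)$. By (ii) we have $z\in C_u(t)$. Together these give $(u,t,z)\in\BD(G)$, contrary to $(*)$.

(iv) Suppose that $y\in S$ is adjacent to $u$ but not to $u'$, and that $y'\in S$ is adjacent to $u'$ but not to $u$. By (ii) we have $y\in C_{u'}(t)$, and hence $u\in C_{u'}(t)$. Symmetrically, $u'\in C_u(t)$. So $(u,t,u')\in\BD(G)$, contrary to $(*)$.

(v) Suppose that $y$ precedes neither $x$ nor $z$ and that the three vertices do not lie in one class. By symmetry we may assume that $x$ precedes $y$. Then $y\notin A$, as $A$ comes first in $M$, and $y\notin B$, as all edges between $A$ and $B$ are present. So $y\in U$, and $x\in C_y(t)$ by (i). Lemma~\ref{lem:basic}(ii) yields $z\notin C_y(t)$ and $y\in C_z(t)$. By (i), the first statement shows that $z$ does not precede $y$. Thus $y$ and $z$ share a class, and the second statement contradicts (iii).
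\qed
\end{proof}

Part (v) will give correctness. Part (iv), together with the order in which $\cQ$ is served, bounds the running time.

\begin{lemma}\label{lem:count}
In a run of Algorithm~\ref{alg:main},
\begin{enumerate}
\item no arc fails the test twice,
\item the sum of $|M|$ over all calls $\Sweep(t,M)$ is $\Oh(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $(u,v)$ fails in $\Sweep(t,M)$ and later in $\Sweep(t',M')$. Let $S$ be the class of $v$ at the end of the earlier sweep. Then $M'\subseteq S\subseteq U$ and $u\notin S$. Let $a'\in M'$ be the value of $a(v)$ in the later sweep. The second failure means that
\[
uv\in E,\qquad t'a'\in E,\qquad t'v\notin E,\qquad ua'\notin E,\qquad ut'\notin E.
\]
In particular, $u\neq t'$. During the later sweep the bundle of $t'$ is first in $\cQ$, while $(u,v)$ is still waiting. So this bundle was appended before $(u,v)$ and was already in $\cQ$ at the end of the earlier sweep. It contains $(t',a')$, so $t'\notin S$ by Lemma~\ref{lem:inv}(i). Now $u$ and $t'$ are splitters of $S$ that contradict Lemma~\ref{lem:sweep}(iv).

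(ii) Call $v\in M$ \emph{active} in $\Sweep(t,M)$ if $v\in A$ or if $v$ is the head of an arc that enters $\cW$ during the sweep. Otherwise call it \emph{idle}. Charge an active vertex to the arc $(t,v)$ in the first case and to the entering arc in the second. Each arc is charged at most once in each way, so there are $\Oh(m)$ active occurrences in total.

Suppose that the set $Z$ of idle vertices is non-empty. It is contained in $U$, and it goes to the second part whenever its class is split. An active vertex of $U$ ends in a class that consists of heads of one bundle of $\cW$, and hence of active vertices. So $Z$ is a class at the end of the sweep. There is no edge between $M\setminus Z$ and $Z$, since the split separating its ends would have put an arc with head in $Z$ into $\cW$.

Let $v\in Z$, and suppose that $v$ is idle again in the next sweep that involves it. That sweep acts on $Z$. Let $Z'\subseteq Z$ be its class of idle vertices, and suppose that $Z'$ has a splitter $u$. By Lemma~\ref{lem:inv}(ii), some arc $(u,v')$ with $v'\in Z'$ is in $\cQ$ after both sweeps. The previous paragraph, applied to each sweep, shows that $u\notin Z\setminus Z'$ and $u\notin M\setminus Z$. So $u\notin M$, and the arc was created before the first of the two sweeps. It was therefore tested in both and failed in both, contrary to (i). Thus $Z'$ is a module. As $G$ is prime, $Z'=\{v\}$, and $v$ takes part in no further sweep.

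It follows that a vertex which is active in $k$ sweeps takes part in at most $2k+2$ sweeps. Summing over all vertices proves (ii).
\qed
\end{proof}

\begin{theorem}\label{thm:order}
An AT-free order of an AT-free graph can be computed in $\Oh(n+m)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:prime} we may assume that $G$ is prime and run Algorithm~\ref{alg:main}. It terminates, because there are at most $n-1$ splits. At the end, $\cW$ and $\cQ$ are empty. By Lemma~\ref{lem:inv}(ii) every class is then a module different from $V$, and hence a singleton.

Let $(x,y,z)\in\BD(G)$. We have $y\neq r$ as $r$ is admissible. If $r\in\{x,z\}$, then $y$ is not the last of the three, because $r$ is last in the output. Otherwise, consider the first sweep after which $x,y,z$ are not in one class. By Lemma~\ref{lem:sweep}(v), the vertex $y$ then precedes $x$ or $z$, and later splits preserve this. So the output is an AT-free order.

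For the running time, we find $r$ by Theorem~\ref{thm:cos} and use Theorem~\ref{thm:split} for splits and adjacency tests. Every vertex points to its class, which is a doubly linked list of known size. Bundles are doubly linked lists, and every vertex also has a doubly linked list of the arcs in $\cQ$ of which it is the head. Grouping a set of arcs by their tails, or the heads of a bundle by their classes, takes time linear in their number. So creating, scanning and deleting bundles costs $\Oh(m)$ in total. This includes finding the classes $M$ and the sets $A=M\cap L$.

In a sweep, we determine $B$, $U$ and $a(\cdot)$ by testing each $v\in M\setminus A$ against the vertices of $A$ until a non-neighbour is found. This costs $\Oh(|M|)$ plus a constant for each edge cut in line~\ref{ln:A}. Next we scan the arcs of $\cQ$ with head in $U$. An arc with tail in $M$ is skipped, which can happen to it only in the sweep that creates it. Every other scanned arc is tested, which happens to it at most twice by Lemma~\ref{lem:count}(i). With Lemma~\ref{lem:count}(ii), all this costs $\Oh(m)$ in total.

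Finally, $|X_1|=n-1$ in the first split, and $|X_1|\leq|M|$ in lines~\ref{ln:A} and~\ref{ln:B}. The sets $X_1$ arising from one bundle $(u,L)$ in $\Close$ are disjoint subsets of $L$. Hence $\sum|X_1|=\Oh(m)$, and all splits take $\Oh(m)$ time.
\qed
\end{proof}

\section{AT-free BFS Orders}

Let $G$ be a connected AT-free graph with $n\geq2$, not necessarily prime, and let $s$ be any vertex. We will use an AT-free order to break ties in a BFS from $s$. First we have to adapt it to the start vertex.

\begin{lemma}\label{lem:root}
In linear time one can compute an ordered partition $\cP$ of $V$ such that
\begin{enumerate}
\item if $x$ precedes $z$ and $xz\notin E$, then $x\in C_z(s)$,
\item if $y\in C_z(s)$ and $z\notin C_y(s)$, then $y$ precedes $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting afresh from $(V)$, call $\Split(V,\{s\})$ and $\Close$, and ignore $\cQ$. Each arc enters $\cW$ at most once, so this takes linear time by Theorem~\ref{thm:split}. The resulting partition $\cP_0$ consists of $\{s\}$, then $N(s)$, and then classes that partition $U=V\setminus N[s]$.

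As in Lemma~\ref{lem:inv}(ii), every splitter of a class of $\cP_0$ comes after that class. In particular, the vertices of a class in $U$ all have the same neighbours in $N(s)$. Moreover, $\cP_0$ satisfies (i). Indeed, (i) holds for $(\{s\},N(s),U)$. If a class $X\subseteq U$ is split by an earlier vertex $u$ and $z\in X\setminus N(u)$, then $C_z(s)$ contains $u$, and with it all non-neighbours of $z$ in $X\cap N(u)$.

Call $v\in U$ \emph{full} if it is adjacent to every vertex of $N(s)$ that has a neighbour in the component $C_s(v)$. The full vertices are found in linear time by counting the neighbours in $N(s)$ of each vertex and each component of $G[U]$. We obtain $\cP$ by dividing each class in $U$ into its non-full vertices followed by its full vertices, omitting empty parts. We use the following observation.
\begin{quote}
$(**)$ If $x,z\in U$ share a class of $\cP_0$, the vertex $x$ is not full, and $C_s(x)\neq C_s(z)$, then $x\in C_z(s)$.
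\end{quote}
To see this, take $w\in N(s)\setminus N(x)$ with a neighbour in $C_s(x)$. Then $w\notin N(z)$, so $\{s,w\}\cup C_s(x)$ is connected and misses $N[z]$.

For (i), it remains to consider a non-full $x$ and a full $z$ from one class of $\cP_0$. They have the same neighbours in $N(s)$, so they must lie in different components of $G[U]$, and $(**)$ applies.

In (ii), the vertices $y$ and $z$ are non-adjacent, and $z$ does not precede $y$ by (i). Suppose that they share a class of $\cP$. Let $S$ be their class in $\cP_0$, and note that $S\subseteq U$ because $z\notin N[s]$. Take an $s$-$y$-path in $G-N[z]$ and let $u$ be its last vertex outside $S$. Then $u$ is a splitter of $S$ and comes after $S$. Hence $u\in U$, and $z\in C_u(s)$ by (i). As also $u\in C_z(s)$, we have $(u,s,z)\in\BD(G)$, and Lemma~\ref{lem:basic}(i) gives $C_s(u)\neq C_s(z)$.

The part of the path from $u$ to $y$ lies in $U$, so $C_s(y)=C_s(u)\neq C_s(z)$. The path enters $C_s(y)$ from a vertex of $N(s)$ that is not adjacent to $z$, and hence not adjacent to $y$. So $y$ is not full, and neither is $z$, since they share a class of $\cP$. Now $(**)$ gives $z\in C_y(s)$, a contradiction.
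\qed
\end{proof}

We can now prove the main result. The use of paths in the BFS tree follows the existence proof in~\cite{B18}.

\begin{theorem}\label{thm:bfs}
Given a connected AT-free graph $G$ and any vertex $s$, one can compute deterministically in $\Oh(n+m)$ time a BFS order $\tau$ that starts in $s$ and is an AT-free order. If $s$ is admissible, then $\tau$ is also a monotone dominating pair order.
\end{theorem}
\begin{proof}
We may assume $n\geq2$. Compute an AT-free order $\sigma$ by Theorem~\ref{thm:order} and the partition $\cP$ of Lemma~\ref{lem:root}. Let $\rho$ list the classes of $\cP$ in their order, each sorted by $\sigma$. Sort all adjacency lists by $\rho$, and let $\tau$ be the order of the BFS from $s$ that appends the undiscovered neighbours of the current vertex to its queue in this order. With bucket sorting, all of this takes linear time.

We claim that
\begin{equation}\label{eq:one}
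u\prec_\tau v\ \text{ and }\ uv\notin E\quad\Longrightarrow\quad u\in C_v(s)\ \text{ or }\ u\prec_\rho v.
\end{equation}
This is clear for $u=s$. Otherwise let $p(u)$ and $p(v)$ be the parents in the BFS tree, that is, the $\tau$-first neighbours of $u$ and $v$. Then $p(u)\preceq_\tau p(v)$. If the parents are equal, then $u\prec_\rho v$. If not, all vertices of the tree path from $s$ to $p(u)$ come before $p(v)$. So they lie outside $N[v]$, and $u\in C_v(s)$. This proves (\ref{eq:one}). Together with Lemma~\ref{lem:root}(ii) it gives
\begin{equation}\label{eq:two}
y\in C_z(s)\ \text{ and }\ z\notin C_y(s)\quad\Longrightarrow\quad y\prec_\tau z.
\end{equation}

Suppose that $(x,y,z)\in\BD(G)$ and $x,z\prec_\tau y$. If $x\in C_y(s)$, then Lemma~\ref{lem:basic}(ii) and (\ref{eq:two}) give $y\prec_\tau z$, which is false. So $x\notin C_y(s)$, and by symmetry $z\notin C_y(s)$. By (\ref{eq:one}) we have $x,z\prec_\rho y$, while by Lemma~\ref{lem:root}(i) neither $x$ nor $z$ precedes $y$ in $\cP$. Hence all three lie in one class and $x,z\prec_\sigma y$, contrary to the choice of $\sigma$. Thus $\tau$ is AT-free.

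Finally, let $s$ be admissible and suppose that $\tau$ is not a monotone dominating pair order. Then there are vertices $z\prec_\tau y$ and an $s$-$y$-path that misses $N[z]$, so $y\in C_z(s)$. By (\ref{eq:two}) we must have $z\in C_y(s)$. But then $(y,s,z)\in\BD(G)$, a contradiction.
\qed
\end{proof}

\section{AT-free Orders and DFS}

The second question of Corneil and Stacho~\cite{CS15}, as stated in~\cite{B18}, asks for a DFS order whose reversal is AT-free. The first vertex of such an order must be admissible. We show that there is no other restriction, using convexity as Beisegel did for BFS.

A set $X\subseteq V$ is \emph{convex} if $x,z\in X$ and $(x,y,z)\in\BD(G)$ imply $y\in X$. We write $\conv(X)$ for the smallest convex superset of $X$.

\begin{theorem}\cite{CKW}\label{thm:geom}
Let $G$ be AT-free, let $Y$ be convex, and let $a,b\notin Y$ be distinct. If $b\in\conv(Y\cup\{a\})$, then $a\notin\conv(Y\cup\{b\})$.
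\end{theorem}

\begin{lemma}\label{lem:extreme}
Let $G$ be AT-free, let $X$ be convex, and let $p\notin X$ have a neighbour in $X$. Then $X\setminus\{v\}$ is convex for some $v\in N(p)\cap X$.
\end{lemma}
\begin{proof}
We first show that $X\setminus N(p)$ is convex. Let $(x,y,z)\in\BD(G)$ with $x,z\in X\setminus N(p)$. Then $y\in X$. If $y$ were adjacent to $p$, then $p$ would lie in both $C_z(x)$ and $C_x(z)$, and the convexity of $X$ would give $p\in X$. So $y\in X\setminus N(p)$.

Now let $Y$ be a maximal convex set with $X\setminus N(p)\subseteq Y\subsetneq X$. Then $\conv(Y\cup\{a\})=X$ for every $a\in X\setminus Y$. By Theorem~\ref{thm:geom}, the set $X\setminus Y$ consists of a single vertex, and this vertex is adjacent to $p$.
\qed
\end{proof}

\begin{theorem}\label{thm:dfs}
Let $G$ be a connected AT-free graph and let $s$ be admissible. Then $G$ has a DFS order starting in $s$ whose reversal is an AT-free order, and one can be computed in $\Oh(n^3)$ time.
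\end{theorem}
\begin{proof}
We keep the set $X$ of unvisited vertices convex. The set $V\setminus\{s\}$ is convex as $s$ is admissible. In each later step, DFS may choose any vertex of $N(p)\cap X$, where $p$ is the most recently visited vertex with a neighbour in $X$. We choose one as in Lemma~\ref{lem:extreme}. For $(x,y,z)\in\BD(G)$, the vertex $y$ is then never visited while both $x$ and $z$ are unvisited. So the reversed order is AT-free.

After computing the components of all graphs $G-N[v]$ in $\Oh(nm)$ time, we can test membership in $\BD(G)$ in constant time. For each $v\in X$ we maintain the number of pairs $x,z\in X$ with $(x,v,z)\in\BD(G)$. It is zero exactly when $X\setminus\{v\}$ is convex. These numbers are initialised in $\Oh(n^3)$ time and updated in $\Oh(n^2)$ time per visited vertex.
\qed
\end{proof}

Some authors read AT-free orders in the opposite direction (see~\cite{CKW}), so we note that the reversal cannot be omitted. Join two disjoint cycles $(a_0,\ldots,a_4)$ and $(b_0,\ldots,b_4)$ by the edge $a_0b_0$. An independent triple has exactly two vertices on one cycle, say the first. One of these has $a_0$ in its closed neighbourhood, which therefore meets every path between the other two vertices of the triple. So the graph is AT-free. By symmetry, we may assume that a DFS starts on the first cycle and visits $a_0,b_0,b_1,b_2,b_3,b_4$ in this relative order. Since $(a_0,b_4,b_2)\in\BD(G)$, no DFS order of this graph is AT-free.

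\section{Conclusion}

We have shown that AT-free BFS orders can be computed in linear time from any start vertex, as conjectured in~\cite{B18}. The algorithm assumes that its input is AT-free and does not verify this. AT-free graphs thus behave like comparability graphs~\cite{MS99}: a characterising order can be found in linear time, although the best known recognition algorithms rely on matrix multiplication.

For DFS we have settled existence, but our algorithm takes cubic time, and it remains open whether linear time is possible there as well. It would also be interesting to know whether Theorem~\ref{thm:split} holds for all graphs, and whether the modular decomposition can be avoided in Theorem~\ref{thm:order}.

\end{document}
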